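\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\Hcal{\mathcal{H}}
\def\HC{\mathcal{H}_{\C}}
\def\Ecal{\mathcal{E}}
\def\Qcal{\mathcal{Q}}
\def\Acal{\mathcal{A}}
\def\Mcal{\mathcal{M}}
\def\Kcal{\mathcal{K}}
\def\Gcal{\mathcal{G}}
\def\Ocal{\mathcal{O}}
\def\Tcal{\mathcal{T}}
\def\icomp{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stable and unstable solitary waves]{Stable and unstable solitary waves with
prescribed masses for trapped cubic Schr\"odinger systems}
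\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solitary waves with prescribed $L^2$-masses for trapped cubic
Schr\"odinger systems in dimension $N\le3$, with any number of components and arbitrary
scattering lengths. We remove both the smooth branch and the well-posedness hypotheses from
the stability criterion of Noris, Tavares and Verzini, and we prove instability when the
slope in that criterion is negative. For $N=3$ and regular traps, we obtain an a priori bound
for all positive waves which are not exponentially unstable. It follows that for small masses,
in any ratio, exactly one positive wave is orbitally stable, while for focusing systems with
large total mass none is.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $N\le3$, and $\Omega$ is $\R^N$ or a bounded Lipschitz domain in $\R^N$.
We are given $k\ge1$ potentials such that
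\begin{equation}\label{TraPot}\tag{TraPot}
V_i\in C(\overline\Omega),\qquad V_i\ge0,\qquad
V_i(x)\to+\infty\text{ as }|x|\to\infty\text{ if }\Omega=\R^N,
\end{equation}
and a real symmetric matrix $\beta=(\beta_{ij})$ of scattering lengths, of arbitrary signs.
Our object is the Gross--Pitaevskii system
\begin{equation}\label{eq:NLS}
\icomp\partial_t\Phi_i+\Delta\Phi_i-V_i(x)\Phi_i+\sum_{j=1}^k\beta_{ij}|\Phi_j|^2\Phi_i=0,
\qquad i=1,\dots,k,
\end{equation}
which describes a trapped mixture of Bose--Einstein condensates. The energy space $\HC$
consists of those $\Phi\in H^1_0(\Omega;\C^k)$ for which
\[
\|\Phi\|^2=\sum_i\int_\Omega\big(|\nabla\Phi_i|^2+V_i|\Phi_i|^2\big)
\]
is finite, and $\Hcal$ is the subspace of real valued functions. The masses and the energy are
\[
\Qcal(\Phi)=\Big(\int_\Omega|\Phi_i|^2\Big)_{i=1,\dots,k},\qquad
\Ecal(\Phi)=\frac12\|\Phi\|^2-F(\Phi),
\]
where $F(\Phi)=\frac14\int_\Omega G(\Phi)$ and $G(\Phi)=\sum_{i,j}\beta_{ij}|\Phi_i|^2|\Phi_j|^2$.
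Solitary waves $\Phi_i=e^{\icomp\omega_it}U_i$ with masses $m\in(0,\infty)^k$ correspond to
pairs $(U,\omega)\in\Hcal\times\R^k$ such that
\begin{equation}\label{eq:stat}
-\Delta U_i+(V_i+\omega_i)U_i=\sum_j\beta_{ij}U_j^2U_i,\qquad \Qcal(U)=m.
\end{equation}
Since $U$ determines $\omega$, we refer to $U$ itself as a solution. We write $|m|=\sum_im_i$.

When $N=3$ the cubic term is $L^2$-supercritical, so that $\Ecal$ is in general unbounded from
below at fixed masses. For $k=2$, Noris, Tavares and Verzini \cite{NTV15} got around this
by fixing $\rho\in(0,\infty)^k$ and considering
\[
M(\alpha)=\max\{F(u):u\in\Mcal,\ \|u\|^2\le\alpha\},\qquad
\Mcal=\{u\in\Hcal:\Qcal(u)=\rho\}.
\]
Here $\alpha\ge\alpha_0:=\sum_i\lambda_{V_i}\rho_i$, and $\lambda_{V_i}$ is the first
eigenvalue of $-\Delta+V_i$. Under a nondegeneracy condition on $\beta$, they showed that for
$\alpha>\alpha_0$ each maximizer $u$ has a multiplier $\gamma>0$ such that $\sqrt\gamma u$
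solves \eqref{eq:stat}. Their criterion \cite[Theorem 1.2]{NTV15} says that the set of these
waves is orbitally stable if there is a $C^1$ curve of maximizers, if $\gamma$ is strictly
increasing along it, and if \eqref{eq:NLS} is locally well posed. They deduced
\cite[Theorem 1.3]{NTV15} that a conditionally stable wave exists when $|m|$ is small and
$m_1/m_2$ stays in a compact subset of $(0,\infty)$, and they expected the last restriction to
be unnecessary.

The same authors later treated general powers on bounded domains, with $V_i=0$ and
$\beta_{11},\beta_{22}>0$ \cite{NTV19}. They obtained a conditionally stable \emph{set} of local
minimizers for all masses in a region $A$ which contains all small masses, and they left open
whether $A$ is bounded \cite[Remark 1.9]{NTV19}. Neither paper says how many stable waves
there are, or proves that any wave is unstable. Uniqueness of minimizers for attractive systems
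in $\R^2$ is studied in \cite{GZZ}. More is known for the single equation. In a ball, all
positive solutions lie on one curve, whose stability is analyzed in \cite{NTV14}, and in the
supercritical case exactly two of them have a given small mass \cite{SZ}. In general bounded
domains, a bound on the Morse index then gives a bound on the mass \cite{PV}. In $\R^N$ with a
potential, supercritical ground states of large frequency are unstable \cite{FO}; see also
\cite{KN}.

We first show that the curve assumed in \cite{NTV15} is always there, outside a discrete set of
levels. Let $\Kcal_\alpha$ be the set of nonnegative maximizers for $M(\alpha)$, and let
\[
I=\{\alpha>\alpha_0:\text{ no }u\in\Kcal_\alpha\text{ is a critical point of }F|_\Mcal\}.
\]
Under the hypotheses of \cite{NTV15} one has $I=(\alpha_0,\infty)$, by Lemmas 2.3 and 2.4 there.

\begin{theorem}\label{thm:1}
Assume \eqref{TraPot}. The set $I$ is open, and it contains every $\alpha>\alpha_0$ with
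$M(\alpha)\ne0$. If $\alpha\in I$ and $u\in\Kcal_\alpha$, then $\|u\|^2=\alpha$, and there is a
unique $\gamma>0$ such that $\sqrt\gamma u$ is a positive solution of \eqref{eq:stat} with
$m=\gamma\rho$.

Moreover, there is a set $\Sigma\subset I$, with no accumulation point in $I$, such that on
each connected component $J$ of $I\setminus\Sigma$:
\begin{itemize}
\item[a)] $M$ is real analytic, and all elements of $\Kcal_\alpha$ have the same multiplier
$\gamma(\alpha)=1/(2M'(\alpha))$;
\item[b)] each element of $\Kcal_\alpha$ lies on an analytic curve
$s\mapsto u(s)\in\Kcal_s$, defined for $s$ near $\alpha$;
\item[c)] either $\gamma'>0$ on $J$, or $\gamma'<0$ on $J$, or $\gamma$ is constant on $J$.
\end{itemize}
\end{theorem}

This is proved in Section \ref{sec:var}. In Section \ref{sec:stab} we consider the dynamics.
We work with all weak solutions of \eqref{eq:NLS} whose energy does not exceed the initial one.
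Such solutions exist for every datum, so that our statements are not conditional on
well-posedness. Stability and exponential instability are meant in the sense of Definition
\ref{def:stab}. We denote the orbit of $U$ by
$\Ocal(U)=\{(e^{\icomp s_i}U_i)_i:s\in\R^k\}$.

\begin{theorem}\label{thm:2}
Assume \eqref{TraPot}.
\begin{itemize}
\item[a)] Let $J\subset I$ be an open interval such that $\gamma$ is strictly increasing on
$J\setminus\Sigma$. Then, for every $\alpha\in J$, the elements of $\Kcal_\alpha$ have a common
multiplier $\gamma$, and $\Gcal_\alpha=\bigcup_{u\in\Kcal_\alpha}\Ocal(\sqrt\gamma u)$ is
orbitally stable.
\item[b)] Let $\alpha\in I\setminus\Sigma$ and $\gamma'(\alpha)<0$. Then $\sqrt\gamma u$ is
exponentially unstable for every $u\in\Kcal_\alpha$, and $\Gcal_\alpha$ is not orbitally stable.
\end{itemize}
\end{theorem}

Part a) contains \cite[Theorem 1.2]{NTV15}. In contrast with the theory of Grillakis, Shatah
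and Strauss \cite{GSS}, neither part requires information on the kernel of the linearization.

Our main results concern \emph{all} positive solutions of \eqref{eq:stat}, whether or not they
come from $M$. In dimension three we need the trap to be regular, in the following sense:
\begin{equation}\label{Reg}\tag{Reg}
\parbox{0.82\textwidth}{$V_i\in C^2(\overline\Omega)$ and $|\nabla V_i|+|D^2V_i|\le C(1+V_i)$.
For each $x_0\in\partial\Omega$ there is a $C^\infty$ diffeomorphism $\Theta$ from a
neighborhood $O$ of $x_0$ onto $B_1(0)$, with $\Theta(x_0)=0$, such that $\Theta(O\cap\Omega)$
is the intersection of $B_1(0)$ with a cone with vertex $0$.}
\end{equation}
This allows harmonic traps in $\R^3$, smooth domains, boxes and cylinders. We put
$\beta^-=\max_{i,j}\max\{-\beta_{ij},0\}$.

\begin{theorem}\label{thm:3}
Let $N=3$ and assume \eqref{TraPot}, \eqref{Reg}.
\begin{itemize}
\item[a)] There is $C$, depending only on $\Omega$ and $V_1,\dots,V_k$, such that every
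positive solution of \eqref{eq:stat} either is exponentially unstable or satisfies
\begin{equation}\label{eq:bound}
\|U\|^2+\sum_i|\omega_i|m_i\le C|m|\,(1+\beta^-|m|).
\end{equation}
\item[b)] If $\beta_{ii}>0$ for every $i$, there is $m^*$ such that every positive solution
with $|m|>m^*$ is exponentially unstable.
\end{itemize}
\end{theorem}

No condition is imposed on the off-diagonal entries in b). Its proof also shows that the region
$A$ of \cite{NTV19} is bounded, for the cubic system in three-dimensional domains satisfying
\eqref{Reg} (Remark \ref{rem:A}). A priori bounds based on the Morse index are usually obtained
by blow-up, as in \cite{PV} or, for a particular system, in \cite{CLSZ}. That method needs
Liouville theorems, which depend on $\beta$. In Section \ref{sec:bound} we use no limit problem:
a wave violating \eqref{eq:bound} and having small Morse index must concentrate its energy at
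finitely many points, and a localized dilation about one of them is an unstable direction.

Finally, in Section \ref{sec:appl} we classify the stable positive waves with small masses.

\begin{theorem}\label{thm:4}
Assume \eqref{TraPot}, and let $\beta$ be any symmetric matrix. There are $\bar m,r,C>0$ such
that, for every $m\in(0,\infty)^k$ with $|m|\le\bar m$, problem \eqref{eq:stat} has a positive
solution $U^m$, with $\|U^m\|\le r/2$, for which the following holds.
\begin{itemize}
\item[a)] $\Ocal(U^m)$ is orbitally stable. More precisely, every solution of \eqref{eq:NLS}
with $\|\Phi(0)\|\le r$ can be continued to all $t\ge0$, and
\[
\dist(\Phi(t),\Ocal(U^m))\le C\dist(\Phi(0),\Ocal(U^m)).
\]
\item[b)] If $N\le2$, then $U^m$ is the only positive solution with masses $m$.
\item[c)] If $N=3$ and \eqref{Reg} holds, then every other positive solution with masses $m$
is exponentially unstable.
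\end{itemize}
\end{theorem}

Part a) removes from \cite[Theorem 1.3]{NTV15} the restrictions on the ratio of the masses and
on the scattering lengths, as well as the well-posedness condition. Parts b) and c) show that
the stable positive wave is unique. The other solutions in c) do occur, already for one equation
in a ball \cite{NTV14,SZ}.

We leave two questions open. Theorem \ref{thm:2} does not cover the intervals where $\gamma$ is
constant (each corresponds to a single vector of masses), nor every level in $\Sigma$. Also, we
do not know whether \eqref{Reg} can be dropped in Theorems \ref{thm:3} and \ref{thm:4} c).

\subsection*{Notations and preliminaries}
Functions are extended by zero outside $\Omega$, and a vector is positive (nonnegative) if all
its components are. We write $\|\cdot\|_p$ for the $L^p$ norm, $\langle\cdot,\cdot\rangle$ for
the real duality extending the $L^2$ product, $t^\pm=\max\{\pm t,0\}$, and $\mathbf e_i$ for the
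canonical basis of $\R^k$. Distances are taken in $\HC$ unless otherwise stated. The space $\HC$
embeds in $L^6$, and compactly in $L^2\cap L^4$. We denote by $\varphi_{V_i}$ the positive,
$L^2$-normalized first eigenfunction of $-\Delta+V_i$.

Let $U$ be a nonnegative solution of \eqref{eq:stat}. Then $\Delta U$ is square integrable on
bounded subsets of $\Omega$, so that $U$ is continuous on $\R^N$ \cite[Chapter 8]{GT}. It is
positive in $\Omega$ by the strong maximum principle. With $W_i=\sum_j\beta_{ij}U_j^2$, set
\[
(L_-a)_i=(-\Delta+V_i+\omega_i-W_i)a_i,\qquad
(L_+a)_i=(L_-a)_i-2\sum_j\beta_{ij}U_iU_ja_j .
\]
A positive eigenfunction is a first one. Hence $L_-\ge0$, its kernel is spanned by the vectors
$U_i\mathbf e_i$, and it is coercive on
\[
\Tcal=\Big\{a\in\Hcal:\int a_iU_i=0\text{ for every }i\Big\}.
\]
Let $P$ be the projection $(Pa)_i=a_i-m_i^{-1}\langle a_i,U_i\rangle U_i$, which is bounded on
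$\Hcal$ and on $\Hcal^*$. We call $U$ \emph{semistable} if $\langle L_+a,a\rangle\ge0$ for all
$a\in\Tcal$. By interpolation,
\begin{equation}\label{eq:garding}
\|a\|^2\le2\langle L_\pm a,a\rangle+C_U\|a\|_2^2\qquad\text{for }a\in\Hcal.
\end{equation}
Testing $L_-\ge0$ with $\zeta\mathbf e_i$, where $0\not\equiv\zeta\in C_c^\infty(\Omega)$, gives
\begin{equation}\label{eq:omega}
\omega_i^-\le C_\zeta\Big(1+\beta^-\int\zeta^2|U|^2\Big),\qquad\text{in particular}\quad
\omega_i^-\le C(1+\beta^-|m|),
\end{equation}
with constants independent of $U$ and $\beta$. Finally, the action
$\Acal=\Ecal+\frac12\omega\cdot\Qcal$ satisfies, for every $\psi\in\HC$, the algebraic identity
\begin{equation}\label{eq:identity}
2(\Acal(\psi)-\Acal(U))=\langle L_-\psi,\psi\rangle
-\frac12\sum_{i,j}\beta_{ij}\int(|\psi_i|^2-U_i^2)(|\psi_j|^2-U_j^2).
\end{equation}
For $\psi=U+v$, where $v=a+\icomp b$ and $a,b\in\Hcal$, it yields
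\begin{equation}\label{eq:taylor}
2(\Acal(U+v)-\Acal(U))=\langle L_+a,a\rangle+\langle L_-b,b\rangle
+O\Big(\int|U||v|^3+|v|^4\Big).
\end{equation}

\section{The variational problem}\label{sec:var}

In this section $\rho$ is fixed. By the compact embedding $M(\alpha)$ is achieved, and
$\Kcal_\alpha\neq\emptyset$ since we may replace each $u_i$ by $|u_i|$. The first two lemmas
extend results of \cite[Section 2]{NTV15} to arbitrary $k$ and $\beta$.

\begin{lemma}\label{lem:cont}
$M$ is nondecreasing, and continuous on $(\alpha_0,\infty)$. If $\alpha_n\to\alpha>\alpha_0$ and
$u^n\in\Kcal_{\alpha_n}$, then a subsequence of $(u^n)$ converges weakly to an element of
$\Kcal_\alpha$. The set $I$ is open and contains $\{\alpha>\alpha_0:M(\alpha)\ne0\}$.
\end{lemma}

\begin{proof}
Monotonicity is clear, and upper semicontinuity follows from weak compactness. Given
$u\in\Kcal_\alpha$, put $u_i^t=((1-t)u_i^2+t\rho_i\varphi_{V_i}^2)^{1/2}$. Then $u^t\in\Mcal$,
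$\|u^t\|^2\le(1-t)\alpha+t\alpha_0<\alpha$, and $F(u^t)\to F(u)$ as $t\to0^+$. Thus $M$ is
continuous, and the second assertion follows.

A function $u\in\Mcal$ is critical for $F|_\Mcal$ when, for some $\sigma\in\R^k$,
\begin{equation}\label{eq:crit}
u_i\sum_j\beta_{ij}u_j^2=\sigma_iu_i\quad\text{a.e.},\qquad i=1,\dots,k.
\end{equation}
This property passes to limits in $L^2\cap L^4$, so $I$ is open. Assume \eqref{eq:crit}, and let
$w,w'$ be the values of $(u_i^2)_i$ at two points where \eqref{eq:crit} holds and where the same
components vanish. By the symmetry of $\beta$,
\[
w\cdot\beta w=w\cdot\sigma=w\cdot\beta w'=w'\cdot\beta w=w'\cdot\sigma=w'\cdot\beta w'.
\]
So $G(u)$ takes finitely many values, up to a null set. As $G(u)\in W^{1,1}(\R^N)$, it vanishes,
and $F(u)=0$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $\alpha\in I$ and $u\in\Kcal_\alpha$. Then $\|u\|^2=\alpha$, and there is a unique
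$(\omega,\gamma)\in\R^{k+1}$ with
\begin{equation}\label{eq:EL}
-\Delta u_i+(V_i+\omega_i)u_i=\gamma\sum_j\beta_{ij}u_j^2u_i .
\end{equation}
Furthermore $\gamma>0$ and, as $s\to0$,
\begin{equation}\label{eq:touch}
M(\alpha+s)\ge M(\alpha)+\frac{s}{2\gamma}+O(s^2).
\end{equation}
When $\alpha$ ranges in a compact subset of $I$, the triples $(u,\omega,\gamma)$ form a compact
set.
\end{lemma}

\begin{proof}
Since $u$ is not critical for $F|_\Mcal$, we have $\|u\|^2=\alpha$. The only nonnegative
critical point of $\|\cdot\|^2$ on $\Mcal$ is $(\sqrt{\rho_i}\varphi_{V_i})_i$, at level
$\alpha_0$. Hence $dF=\nu\,d\|\cdot\|^2$ on the tangent space of $\Mcal$ at $u$, for a unique
$\nu$, and $\nu\ne0$. Take a smooth curve $c(s)$ in $\Mcal$ with $c(0)=u$ and
$\|c(s)\|^2=\alpha+s$. Then
\[
M(\alpha+s)\ge F(c(s))=M(\alpha)+\nu s+O(s^2).
\]
Choosing $s<0$ we get $\nu>0$, and \eqref{eq:EL}, \eqref{eq:touch} follow with
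$\gamma=1/(2\nu)$. If the limit level in Lemma \ref{lem:cont} belongs to $I$, then the norms
converge, so the convergence is strong. The multipliers converge as well, because $\nu$ and
$\omega$ depend continuously on $u$.
\end{proof}

\begin{lemma}\label{lem:complex}
Let $\psi\in\HC$, $\Qcal(\psi)=\rho$ and $\|\psi\|^2\le\alpha$. Then $F(\psi)\le M(\alpha)$. If
equality holds and $\alpha\in I$, then $\psi\in\Ocal(u)$ for some $u\in\Kcal_\alpha$.
\end{lemma}

\begin{proof}
The function $u=(|\psi_i|)_i$ satisfies $\|u\|\le\|\psi\|$ and $F(u)=F(\psi)$, whence the
inequality. In the case of equality $u\in\Kcal_\alpha$, so $\|u\|=\|\psi\|$. If $L_-$ is
associated with $\sqrt\gamma u$, it follows that
$\langle L_-\psi,\psi\rangle=\langle L_-u,u\rangle=0$. Hence $\psi_i\in\C u_i$ for every $i$.
\end{proof}

We now combine an analytic finite dimensional reduction, in the spirit of Simon \cite{Simon},
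with the o-minimality of the structure $\R_{\rm an}$. We use the following facts
\cite[Sections 2 and 4]{vdDM}, \cite[Section 8]{vdDM94}. Call \emph{definable} the sets which
are obtained from semialgebraic sets, and from graphs of analytic functions restricted to
closed balls inside their domains, by finitely many products, Boolean operations and
projections. Then:
\begin{itemize}
\item[(D1)] if a function on an interval has definable graph, then after removing finitely many
points it is analytic, and on each remaining interval its second derivative is positive,
negative or identically zero;
\item[(D2)] a bounded definable set $S\subset\R\times\R^n$ is a finite union of analytic cells.
In particular, except for finitely many values of $\alpha$, each $(\alpha,\xi)\in S$ lies on an
analytic arc $s\mapsto(s,\xi(s))\in S$ defined for $s$ near $\alpha$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:1}]
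The first part is contained in Lemmas \ref{lem:cont} and \ref{lem:mult}. The set $I$ is a
locally finite union of compact intervals. So it suffices to find a finite exceptional set in
each compact interval $I'\subset I$.

The solutions $(u,\omega,\gamma)$ of \eqref{eq:EL} are the zeros of a continuous polynomial map
$\Hcal\times\R^{k+1}\to\Hcal^*$. Its derivative is Fredholm at each point, by the compact
embedding. By the Lyapunov--Schmidt reduction and the analytic Implicit Function Theorem, all
zeros near a given one lie in the image of a closed finite dimensional ball, under a map which
is analytic in a neighborhood of that ball. By the compactness in Lemma \ref{lem:mult}, there
are finitely many such balls $\overline B{}^l$, and analytic maps $u^l$ with values in $\Hcal$,
such that $\Kcal_\alpha\subset\bigcup_lu^l(\overline B{}^l)$ for all $\alpha\in I'$. The sets
\[
S^l=\{(\alpha,\xi)\in I'\times\overline B{}^l:\Qcal(u^l(\xi))=\rho,\ \|u^l(\xi)\|^2=\alpha\}
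\]
are definable, and
\[
M(\alpha)=\max\{F(u^l(\xi)):(\alpha,\xi)\in S^l\text{ for some }l\}\qquad
\text{for }\alpha\in I'.
\]
Therefore the graph of $M|_{I'}$ is definable, and so are the sets
$\hat S^l=\{(\alpha,\xi)\in S^l:F(u^l(\xi))=M(\alpha)\}$. We remove from $I'$ its endpoints and
the exceptional values given by (D1) for $M$ and by (D2) for the sets $\hat S^l$.

Wherever $M$ is differentiable, \eqref{eq:touch} forces $M'=1/(2\gamma)$ for every maximizer.
This gives a) and c). By (D2), each $u\in\Kcal_\alpha$ lies on an analytic curve
$u^l(\xi(s))$ of real maximizers for $M(s)$. By Lemma \ref{lem:complex} each component of
$u^l(\xi(s))$ has constant sign in $\Omega$. This sign is positive by continuity in $s$, and b)
follows.
\end{proof}

\section{General stability and instability results}\label{sec:stab}

By a \emph{solution} of \eqref{eq:NLS} on $[0,T]$ we mean a function
$\Phi\in L^\infty(0,T;\HC)\cap W^{1,\infty}(0,T;\HC^*)$ which satisfies the system and
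\[
\Ecal(\Phi(t))\le\Ecal(\Phi(0))\qquad\text{for every }t\in[0,T].
\]
Testing the equation for $\Phi_i$ with $\icomp\Phi_i$ shows that $\Qcal(\Phi(t))$ is constant.
The inequalities
\begin{equation}\label{eq:interp}
\|v\|_2^2\le\|v\|\,\|v\|_{\Hcal^*},\qquad\|v\|_4\le C\|v\|_2^{1/4}\|v\|^{3/4}
\end{equation}
show that $\Phi$ is continuous with values in $L^2\cap L^4$. Existence is standard (compare
\cite[Section 3.3]{Caz}), and we include the short proof.

\begin{lemma}\label{lem:exist}
For every $R>0$ there is $T>0$ such that each $\phi\in\HC$ with $\|\phi\|\le R$ is the initial
value of a solution on $[0,T]$.
\end{lemma}

\begin{proof}
Let $\Phi^n$ be the Galerkin approximations obtained by projecting the $i$-th equation, and
$\phi_i$, on the first $n$ eigenfunctions of $-\Delta+V_i$. They conserve $\Qcal$ and $\Ecal$.
As long as $\|\Phi^n\|\le R+1$ we have $\|\partial_t\Phi^n\|_{\Hcal^*}\le C_R$, so that, by
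\eqref{eq:interp},
\[
\|\Phi^n(t)\|^2=\|\Phi^n(0)\|^2+2F(\Phi^n(t))-2F(\Phi^n(0))\le R^2+C_Rt^{1/8}.
\]
Hence both bounds hold on some $[0,T]$, with $T=T(R)$. A subsequence converges in
$C([0,T];L^2\cap L^4)$ to a function satisfying \eqref{eq:NLS}. The energy inequality follows by
lower semicontinuity, since $\Phi^n(0)\to\phi$ in $\HC$.
\end{proof}

The concatenation of two solutions is a solution. Consequently, an a priori bound in $\HC$ for
the solutions with a given datum allows one to continue each of them as long as the bound holds.

\begin{definition}\label{def:stab}
A bounded set $\Gcal\subset\HC$ is \emph{orbitally stable} if, given $\eps>0$, there is
$\delta>0$ such that every solution with $\dist(\Phi(0),\Gcal)<\delta$ satisfies
$\dist(\Phi(t),\Gcal)<\eps$ wherever it is defined. Such solutions can then be continued to all
$t\ge0$.

Let $\mathcal R=\bigcup_{w\in\Hcal}\Ocal(w)$. A solution $U$ of \eqref{eq:stat} is
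\emph{exponentially unstable} if there are $v^0\in\HC$ and $\lambda,\sigma_0,\eps_0>0$ with the
following property. For $0<\delta<\sigma_0$, every solution with $\Phi(0)=U+\delta v^0$ can be
continued up to $T_\delta=\lambda^{-1}\log(\sigma_0/\delta)$, and every such continuation
satisfies $\dist_{L^2}(\Phi(T_\delta),\mathcal R)\ge\eps_0$.
\end{definition}

Thus no subset of $\mathcal R$ containing an exponentially unstable wave is orbitally stable.

\begin{proposition}\label{prop:inst}
Assume \eqref{TraPot}. A positive solution of \eqref{eq:stat} which is not semistable is
exponentially unstable.
\end{proposition}

The variational construction of the growing mode goes back to Vakhitov and Kolokolov
\cite{VK} and Grillakis \cite{Gri}, and the bootstrap scheme to Guo and Strauss \cite{GS}. For
related instability results for one equation in $\R^N$, see \cite{GO,AW}. To handle weak
solutions, we use the energy inequality in place of semigroup estimates.

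\begin{proof}
\underline{Step 1: the growing mode.} The operator $L_-$ is an isomorphism from $\Tcal$ onto
$P\Hcal^*$, and $|f|_*=\langle f,L_-^{-1}f\rangle^{1/2}$ is an equivalent norm on $P\Hcal^*$.
Note that $|L_-b|_*^2=\langle L_-b,b\rangle$ for $b\in\Hcal$. By \eqref{eq:garding} and
\eqref{eq:interp},
\begin{equation}\label{eq:garding2}
\|a\|^2\le4\langle L_+a,a\rangle+C|a|_*^2\qquad\text{for }a\in\Tcal.
\end{equation}
By compactness, the negative number
\begin{equation}\label{eq:lambda}
-\lambda^2=\inf\{\langle L_+a,a\rangle:a\in\Tcal,\ |a|_*=1\},\qquad\lambda>0,
\end{equation}
is achieved at some $a^0$, and $L_+a^0+\lambda^2L_-^{-1}a^0\in\ker L_-$. Hence
$b^0=-\lambda^{-1}L_+a^0$ belongs to $\Hcal$, and
\[
L_-b^0=\lambda a^0,\qquad\langle a^0,b^0\rangle=\lambda,\qquad
\langle L_+a^0,a^0\rangle+\langle L_-b^0,b^0\rangle=0 .
\]
Let $v^0=a^0+\icomp b^0$, and let $\Phi$ be any solution with $\Phi(0)=U+\delta v^0$. Write
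$\Phi_i=e^{\icomp\omega_it}(U_i+v_i)$, $v=a+\icomp b$, and $\sigma(t)=\delta e^{\lambda t}$. Then
\begin{equation}\label{eq:ab}
\partial_ta=L_-b+r_1,\quad\partial_tb=-L_+a+r_2,\qquad
\|r_1\|_{\Hcal^*}+\|r_2\|_{\Hcal^*}\le C(\|v\|_4^2+\|v\|_4^3).
\end{equation}

\underline{Step 2: upper bound.} Let $K\ge1$, $\kappa(t)=K\sigma(t)$, and suppose that
\begin{equation}\label{eq:boot}
\|v(t)\|_2+\|v(t)\|_4\le\kappa(t)\le1\qquad\text{on }[0,t_1].
\end{equation}
The constants below are independent of $K$, $\delta$, $t_1$ and $\Phi$. By \eqref{eq:taylor}
and Step 1,
\[
\Acal(U+v(t))\le\Acal(U+\delta v^0)\le\Acal(U)+C\delta^3.
\]
Using \eqref{eq:taylor} again, $\langle L_+a,a\rangle+\langle L_-b,b\rangle\le C\kappa^3$, so
$\|v\|\le C\kappa$ by \eqref{eq:garding}. Conservation of the masses reads
$2\int U_ia_i=\delta^2\|v_i^0\|_2^2-\|v_i\|_2^2$, whence $\|a-Pa\|\le C\kappa^2$. Therefore
\begin{equation}\label{eq:quad}
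\langle L_+Pa,Pa\rangle+\langle L_-b,b\rangle\le C\kappa^3 .
\end{equation}
The function $z=|Pa|_*$ is Lipschitz, with $z(0)=\delta$. By \eqref{eq:lambda} and
\eqref{eq:quad} we have $\langle L_-b,b\rangle\le\lambda^2z^2+C\kappa^3$. Thus \eqref{eq:ab}
gives
\[
z'\le|L_-b|_*+C\kappa^2\le\lambda z+C\kappa^{3/2}\quad\text{a.e.}
\]
Since $\kappa^{3/2}$ grows at the rate $3\lambda/2>\lambda$, we infer
$z\le\sigma+C\kappa^{3/2}$. Now \eqref{eq:garding2}, \eqref{eq:quad} and the coercivity of $L_-$
on $\Tcal$ yield $\|a\|+\|Pb\|\le C(\sigma+\kappa^{3/2})$. Moreover
$|\frac{d}{dt}\int b_iU_i|\le C\|a\|+C\kappa^2$, and integration gives the same bound for
$b-Pb$. In conclusion,
\[
\|v\|+\|v\|_2+\|v\|_4\le C_0(\sigma+\kappa^{3/2})\qquad\text{on }[0,t_1],
\]
where we may assume $C_0\ge1+\|v^0\|_2+\|v^0\|_4$. Choose $K=3C_0$. If $\sigma\le K^{-3}$, then
$\kappa\le1$ and $\kappa^{3/2}\le\sigma$, so the last estimate strictly improves
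\eqref{eq:boot}. By continuity in $L^2\cap L^4$, we get $\|v(t)\|\le2C_0\sigma(t)$ as long as
$\sigma(t)\le K^{-3}$. In particular, $\Phi$ can be continued throughout this range.

\underline{Step 3: escape.} Let $p_\pm=\langle b,a^0\rangle\pm\langle a,b^0\rangle$. By
\eqref{eq:ab} and Step 2, $p_\pm'=\pm\lambda p_\pm+O(\sigma^2)$, with $p_+(0)=2\lambda\delta$
and $p_-(0)=0$. Hence $\langle b,a^0\rangle=\lambda\sigma+O(\sigma^2)$. The quadratic form
\[
\mathcal N(\psi)=\sum_i\frac1{m_i}\operatorname{Im}
\Big(\int\psi_ia_i^0\int\overline{\psi_i}\,U_i\Big)
\]
is continuous on $L^2$, constant on orbits, and zero on $\mathcal R$. As $a^0\in\Tcal$,
\[
\mathcal N(\Phi(t))=\mathcal N(U+v)=\langle b,a^0\rangle+O(\sigma^2)=\lambda\sigma+O(\sigma^2).
\]
For a small $\sigma_0\le K^{-3}$, independent of $\delta$, we obtain
$\mathcal N(\Phi(T_\delta))\ge\lambda\sigma_0/2$. Since $\Phi(T_\delta)$ is bounded in $L^2$,
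its distance from $\mathcal R$ is bounded away from zero.
\end{proof}

For the stability part we use the function $e(\alpha)$ of \cite[Section 3]{NTV15}, which was
inspired by \cite{Shatah}, and a compactness argument as in \cite{CL}. The norm of a weak
solution might be discontinuous in time, so we confine $F(\Phi(t))$ instead.

\begin{proof}[Proof of Theorem \ref{thm:2}]
a) \underline{Stability.} The function $M$ is continuous, and $M'=1/(2\gamma)$ is positive and
strictly decreasing on $J\setminus\Sigma$. So $M$ is strictly increasing and strictly concave on
$J$. Together with \eqref{eq:touch}, this shows that $M$ is differentiable at every point of
$J$, and that every maximizer has multiplier $1/(2M')$.

Fix $\alpha^*\in J$, with multiplier $\gamma^*$, and let $\Gcal=\Gcal_{\alpha^*}$. Replacing
$(\rho,\alpha)$ by $(\gamma^*\rho,\gamma^*\alpha)$, we may assume by homogeneity that
$\gamma^*=1$. Then $\alpha^*$ is the unique minimum point in $J$ of
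$e(\alpha)=\alpha/2-M(\alpha)$. Choose $\tau,r>0$ with
\[
[\alpha^*-\tau,\alpha^*+\tau]\subset J,\qquad2r\le\tau,\qquad r<M(\alpha^*)-M(\alpha^*-\tau).
\]
We claim that $\dist(\psi^n,\Gcal)\to0$ whenever
\begin{equation}\label{eq:seq}
\Qcal(\psi^n)\to\rho,\qquad\limsup_n\Ecal(\psi^n)\le e(\alpha^*),\qquad
|F(\psi^n)-M(\alpha^*)|\le r.
\end{equation}
Indeed, $\limsup\|\psi^n\|^2\le\alpha^*+2r$. Let $\psi$ be the weak limit of a subsequence, and
$\bar\alpha=\|\psi\|^2\le\alpha^*+\tau$. By Lemma \ref{lem:complex},
$M(\bar\alpha)\ge F(\psi)\ge M(\alpha^*)-r$, so $\bar\alpha>\alpha^*-\tau$. Along the
subsequence,
\[
e(\bar\alpha)\le\Ecal(\psi)\le\liminf\Ecal(\psi^n)\le\limsup\Ecal(\psi^n)\le e(\alpha^*).
\]
Thus $\bar\alpha=\alpha^*$ and equality holds throughout. Hence the convergence is strong, and
$\psi\in\Gcal$ by Lemma \ref{lem:complex}. The claim follows.

Suppose now that there are solutions with $\dist(\Phi^n(0),\Gcal)\to0$ and
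$\dist(\Phi^n(t_n),\Gcal)\ge\eps$. The first two conditions in \eqref{eq:seq} hold for
$\Phi^n(s_n)$, for any $s_n\le t_n$. By the claim, $|F(\Phi^n(t_n))-M(\alpha^*)|>r$ for large
$n$. By continuity we can then choose $s_n$ with $|F(\Phi^n(s_n))-M(\alpha^*)|=r$. But now the
claim gives $F(\Phi^n(s_n))\to M(\alpha^*)$, a contradiction.

b) \underline{Instability.} Let $u\in\Kcal_\alpha$, let $u(s)$ be the curve of Theorem
\ref{thm:1} b), and let $\gamma=\gamma(\alpha)$. The curve $U(s)=\sqrt\gamma\,u(s)$ has constant
masses, so $a=U'(\alpha)\in\Tcal$. Since $U(\alpha)$ is a critical point of $\Acal$,
\[
\langle L_+a,a\rangle=\frac{d^2}{ds^2}\Ecal(U(s))\Big|_{s=\alpha}
=\frac{d^2}{ds^2}\Big(\frac{\gamma s}2-\gamma^2M(s)\Big)\Big|_{s=\alpha}
=\frac{\gamma'(\alpha)}2<0 .
\]
Proposition \ref{prop:inst} applies.
\end{proof}

\section{An a priori bound}\label{sec:bound}

In this section $N=3$, and \eqref{TraPot}, \eqref{Reg} hold. For a semistable positive solution
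$U$ we put
\[
q=|\nabla U|^2+\sum_i(V_i+\omega_i^+)U_i^2,\qquad\Lambda=1+\max_i\omega_i^- .
\]
The constants in the statements below do not depend on $U$, $m$ or $\beta$.

\begin{proposition}\label{prop:bound}
Every semistable positive solution satisfies $\int q\le C\Lambda|m|$.
\end{proposition}

The scattering lengths are eliminated by testing \eqref{eq:stat} with $fU$, where
$f\in C_c^\infty(\R^3)$. This gives
\begin{equation}\label{eq:local}
\int fG(U)=\int fq-\sum_i\omega_i^-\int fU_i^2-\frac12\int|U|^2\Delta f .
\end{equation}
We call an open ball of $\R^3$ \emph{good} if $\langle L_+a,a\rangle\ge0$ for every $a\in\Hcal$
vanishing outside it. The next lemma is the usual localization of a Morse index bound.

\begin{lemma}\label{lem:good}
Among any $k+1$ pairwise disjoint balls, at least one is good. If $B_{2r}(x)$ is good, then
\begin{equation}\label{eq:good1}
\int_{B_r(x)}q\le C_r\Lambda\int_{B_{2r}(x)}|U|^2,
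\end{equation}
and
\begin{equation}\label{eq:good2}
\beta_{ii}\int_{B_r(x)}U_i^2\le C_r,\qquad i=1,\dots,k.
\end{equation}
\end{lemma}

\begin{proof}
If none of the $k+1$ balls were good, $L_+$ would be negative definite on a space of dimension
$k+1$. This is impossible, because $\Tcal$ has codimension $k$.

Let $\eta\in C_c^\infty(B_{2r}(x))$. Testing the equation for $U_i$ with $\eta^2U_i$, we find
$\langle L_-(\eta U_i\mathbf e_i),\eta U_i\mathbf e_i\rangle=\int|\nabla\eta|^2U_i^2$. The
choices $a=\eta U$ and $a=\eta U_i\mathbf e_i$ therefore give
\[
2\int\eta^2G(U)\le\int|\nabla\eta|^2|U|^2,\qquad
2\beta_{ii}\int\eta^2U_i^4\le\int|\nabla\eta|^2U_i^2 .
\]
Take $\eta=\chi^2$, where $\chi$ is a cutoff function equal to $1$ on $B_r(x)$. The first
inequality and \eqref{eq:local}, with $f=\eta^2$, yield \eqref{eq:good1}. If $\beta_{ii}>0$, the
second one and the Cauchy--Schwarz inequality yield
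$\beta_{ii}(\int\chi^4U_i^4)^{1/2}\le2\|\nabla\chi\|_4^2$, and \eqref{eq:good2} follows.
\end{proof}

The next lemma localizes the classical dilation test \cite{Derrick,FO}, by means of a second
variation along a flow. The flow moves all components together and preserves each mass.

\begin{lemma}\label{lem:dil}
For every $x_0\in\overline\Omega$ and $r>0$ there are $h\in C_c(B_r(x_0))$, with $h(x_0)=1/4$,
and $C>0$ such that every semistable positive solution satisfies
\[
\int hq\le C\Lambda|m| .
\]
If $\Omega=\R^3$, this holds for all translates of $h$, with the same $C$.
\end{lemma}

\begin{proof}
\underline{Step 1: the flow.} Let $\Theta$ be as in \eqref{Reg}; if $x_0\in\Omega$, let $\Theta$
be an affine map of a small ball in $\Omega$, centered at $x_0$, onto $B_1(0)$. Let $X$ be the
pull-back by $\Theta$ of the vector field $\chi(y)y$, where $\chi$ is a cutoff function equal to
$1$ near $0$ and with small support. Then $X\in C_c^\infty(B_r(x_0);\R^3)$, $X(x_0)=0$ and
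$DX(x_0)=\mathrm{Id}$. The flow $\phi_s$ of $X$ preserves $\Omega$, because that of $\chi(y)y$
moves points along rays. Let $\mathcal J_s=\det D\phi_s$, and define the smooth functions
\[
\mathsf A=\frac12\,\partial_s^2\big[(D\phi_s)^{-1}(D\phi_s)^{-T}\big]\Big|_{s=0},\qquad
f=\partial_s^2\big(\mathcal J_s^{-1}\big)\Big|_{s=0},
\]
which vanish outside the support of $X$. Since $D\phi_s(x_0)=e^s\,\mathrm{Id}$,
\begin{equation}\label{eq:values}
\mathsf A(x_0)=2\,\mathrm{Id},\qquad f(x_0)=9 .
\end{equation}
Define $U^s\in\Hcal$ by $U^s\circ\phi_s=\mathcal J_s^{-1/2}U$. Then $\Qcal(U^s)=m$, and a change
of variables gives
\begin{multline*}
g(s):=\Ecal(U^s)=\frac12\sum_i\int\Big|(D\phi_s)^{-T}
\Big(\nabla U_i-\frac12U_i\nabla\log\mathcal J_s\Big)\Big|^2\\
+\frac12\sum_i\int(V_i\circ\phi_s)U_i^2-\frac14\int\mathcal J_s^{-1}G(U).
\end{multline*}
In particular $g$ is of class $C^2$.

\underline{Step 2: $g''(0)\ge0$.} In this step $U$ is fixed. The function $v=U^s-U$ vanishes
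outside the support of $X$. As $U\in H^1(\R^3)\cap C(\R^3)$, we have $\|v\|_2=O(s)$ and
$\|v\|_\infty\to0$. So the remainder in \eqref{eq:taylor} is $o(s^2)$. Since
$2\int v_iU_i=-\|v_i\|_2^2$, we have $v-Pv=\sum_ic_iU_i\mathbf e_i$ with $c_i=O(s^2)$. Also
$L_+(U_i\mathbf e_i)=-2(\beta_{ij}U_jU_i^2)_j\in L^2$. Hence
\[
2(g(s)-g(0))=\langle L_+Pv,Pv\rangle+o(s^2),
\]
and the first term on the right is nonnegative. Adding the relations for $s$ and $-s$, we obtain
$g''(0)\ge0$.

\underline{Step 3: conclusion.} Differentiating the formula for $g$,
\[
g''(0)=\sum_i\int\mathsf A\nabla U_i\cdot\nabla U_i
+\int\big(Y\cdot\nabla|U|^2+Z|U|^2\big)
+\frac12\sum_i\int U_i^2(X\cdot\nabla)^2V_i-\frac14\int fG(U),
\]
where $Y$ and $Z$ are smooth, compactly supported, and determined by $X$. After an integration by
parts, the second term is at most $C|m|$. By \eqref{Reg},
$\frac12|(X\cdot\nabla)^2V_i|\le C_1|X|(1+V_i)$. For the last term we use \eqref{eq:local}.
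Denoting by $|\mathsf A|$ the operator norm, we arrive at
\[
0\le\int\Big(|\mathsf A|+C_1|X|-\frac f4\Big)q+C\Lambda|m| .
\]
Take $h=f/4-|\mathsf A|-C_1|X|$. By \eqref{eq:values}, $h(x_0)=9/4-2=1/4$. The potentials enter
only through the constant in \eqref{Reg}, which gives the statement about translates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Otherwise there are semistable positive solutions $U^n$, possibly for different matrices
$\beta^n$, such that $\Lambda_n|m^n|/\int q_n\to0$. Consider the probability measures
$\nu_n=q_n\,dx/\int q_n$.

a) \underline{A nonzero limit.} If $\Omega$ is bounded, let $y_n=0$. If $\Omega=\R^3$, we cover
it with the balls $B_1(y)$, $y\in\Z^3$. The balls $B_2(y)$ split into $64$ families of pairwise
disjoint balls, so at most $64k$ of them are not good for $U^n$. Summing \eqref{eq:good1} over
the good ones, we see that the corresponding unit balls have total $\nu_n$-measure $o(1)$. Hence
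there are $y_n$ with $\nu_n(B_1(y_n))\ge1/(128k)$ for large $n$. In both cases, along a
subsequence, $\nu_n(y_n+\cdot)$ converges vaguely to a measure $\nu\ne0$ on $\overline\Omega$.

b) \underline{The support of $\nu$ has at most $k$ points.} If it contained $k+1$ points $x_l$,
we could choose disjoint balls $B_{2r}(x_l)$. For some $l$, the ball $B_{2r}(y_n+x_l)$ is good
for $U^n$ for infinitely many $n$. Then \eqref{eq:good1} gives $\nu(B_r(x_l))=0$, which is
absurd.

c) \underline{Contradiction.} Let $x_0$ be a point of the support, and let $B_r(x_0)$ contain no
other. With $h$ as in Lemma \ref{lem:dil},
\[
0<\frac14\nu(\{x_0\})=\int h\,d\nu=\lim_n\int h(x-y_n)\,d\nu_n(x)
\le\lim_n\frac{C\Lambda_n|m^n|}{\int q_n}=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3} a)]
If $U$ is not exponentially unstable, it is semistable by Proposition \ref{prop:inst}. The left
hand side of \eqref{eq:bound} is at most $\int q+\Lambda|m|$. We conclude by Proposition
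\ref{prop:bound} and \eqref{eq:omega}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Small masses}

Here $N\le3$, and the constants may depend on $\beta$, but not on $m$. Identity
\eqref{eq:identity} gives an estimate which is uniform in the ratios of the masses.

\begin{lemma}\label{lem:coerc}
There are $R,c,C>0$ such that, if $U$ is a positive solution of \eqref{eq:stat}, $\psi\in\HC$,
and $\|U\|,\|\psi\|\le R$, then $d=\dist(\psi,\Ocal(U))$ satisfies
\[
c\,d^2-C\sum_i\big(\|\psi_i\|_2-\sqrt{m_i}\big)^2\le\Acal(\psi)-\Acal(U)\le Cd^2 .
\]
\end{lemma}

\begin{proof}
Let $[w]_i^2=\int(|\nabla w|^2+V_i|w|^2)$, and let $\lambda_i'>\lambda_{V_i}$ be the second
eigenvalue of $-\Delta+V_i$. We have $\int|W_i||w|^2\le\theta[w]_i^2$, where $\theta=CR^2$. The
first eigenvalue of $-\Delta+V_i-W_i$ is $-\omega_i$. By the min-max principle, for $\theta<1$
we get $0<-\omega_i\le(1+\theta)\lambda_{V_i}$, while the second eigenvalue is at least
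$(1-\theta)\lambda_i'$. Thus, for all small $R$, we have $[U_i/\sqrt{m_i}]_i\le C$ and
\[
\langle L_-w,w\rangle\ge\sum_i\Big(1-\frac{(1+\theta)\lambda_{V_i}}{(1-\theta)\lambda_i'}\Big)
(1-\theta)[w_i]_i^2\ge c\|w\|^2\qquad\text{for }w\in\Tcal+\icomp\Tcal .
\]
After multiplying the components of $\psi$ by constant phases, we can write
$\psi_i=t_iU_i/\sqrt{m_i}+w_i$, with $t_i\ge0$ and $w\in\Tcal+\icomp\Tcal$. From
$\|\psi_i\|_2^2=t_i^2+\|w_i\|_2^2$ we get
$|t_i-\sqrt{m_i}|\le|\|\psi_i\|_2-\sqrt{m_i}|+\|w_i\|_2$. Hence
\[
d^2\le\|\psi-U\|^2\le C\langle L_-\psi,\psi\rangle+C\sum_i\big(\|\psi_i\|_2-\sqrt{m_i}\big)^2.
\]
On the other hand $\langle L_-\psi,\psi\rangle\le Cd^2$, since $L_-$ vanishes on $\Ocal(U)$.
Finally $\||\psi_i|^2-U_i^2\|_2\le CRd$, so the last term in \eqref{eq:identity} is
$O(R^2d^2)$. All constants are uniform as $R\to0$, and the lemma follows for small $R$.
\end{proof}

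\begin{proof}[Proof of Theorem \ref{thm:4}]
Decrease $R$ so that $\frac14\|u\|^2\le\Ecal(u)\le\frac34\|u\|^2$ for $\|u\|\le R$. For small
$|m|$, let $U^m$ be a nonnegative minimizer of $\Ecal$ on $\{\Qcal(u)=m,\ \|u\|\le R\}$.
Comparison with $(\sqrt{m_i}\varphi_{V_i})_i$ gives
\begin{equation}\label{eq:small}
\|U^m\|^2\le3\sum_i\lambda_{V_i}m_i<R^2,
\end{equation}
so $U^m$ is a positive solution of \eqref{eq:stat}. It is the only one with masses $m$ and norm
at most $R$. Indeed, if $U$ were a different one, Lemma \ref{lem:coerc} would give both
$\Ecal(U)>\Ecal(U^m)$ and $\Ecal(U^m)>\Ecal(U)$.

a) Let $\|\Phi(0)\|\le r\le R/2$. The function $y(t)=\|\Phi(t)\|_4^2$ is continuous, and the
energy inequality gives
\[
y(t)\le C_1\|\Phi(t)\|^2\le C_1\big(2r^2+C_2y(t)^2\big),\qquad y(0)\le C_1r^2 .
\]
Fix $r$ so small that $9C_1^2C_2r^2<1$. Then $y$ cannot reach the value $3C_1r^2$, and
$\|\Phi(t)\|^2\le3r^2\le R^2$. So $\Phi$ can be continued to all $t\ge0$. Let
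$d(t)=\dist(\Phi(t),\Ocal(U^m))$. By Lemma \ref{lem:coerc}, the energy inequality and the
conservation of the masses,
\[
c\,d(t)^2\le\Acal(\Phi(0))-\Acal(U^m)+C\sum_i\big(\|\Phi_i(0)\|_2-\sqrt{m_i}\big)^2\le Cd(0)^2 .
\]
By \eqref{eq:small}, $\|U^m\|\le r/2$ if $\bar m$ is small, and stability follows.

b) For $N\le2$ we have $\|u\|_4^4\le C\|u\|_2^2\|u\|^2$. By \eqref{eq:omega}, any positive
solution with $|m|\le1$ satisfies
\[
\|U\|^2=4F(U)-\omega\cdot m\le C|m|\,\|U\|^2+C|m| .
\]
If $\bar m$ is small this forces $\|U\|\le R$, so $U=U^m$.

c) If $U$ is not exponentially unstable and $\bar m$ is small, then \eqref{eq:bound} gives
$\|U\|\le R$, so again $U=U^m$.
\end{proof}

\subsection{Focusing systems with large masses}

\begin{proof}[End of the proof of Theorem \ref{thm:3}]
Let $\beta_{ii}>0$ for every $i$. By Proposition \ref{prop:inst}, it suffices to bound $|m|$ for
semistable positive solutions. Fix $k+1$ disjoint balls $B_{2r}(x_l)\subset\Omega$ and nonzero
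functions $\zeta_l\in C_c^\infty(B_r(x_l))$. For each semistable $U$ one of these balls is good.
Then \eqref{eq:good2} and \eqref{eq:omega}, with $\zeta=\zeta_l$, give $\Lambda\le C$. By
Proposition \ref{prop:bound}, $\|U\|^2\le C|m|$.

Suppose that $U^n$ are semistable and $|m^n|\to\infty$. By the compact embedding, along a
subsequence $U^n/\sqrt{|m^n|}\to w$ in $L^2$, with $\|w\|_2=1$. Choose now $k+1$ disjoint balls
$B_{2s}(z_l)$ centered at points of the support of $w$. One of them is good for infinitely many
$n$, and \eqref{eq:good2} gives
\[
\int_{B_s(z_l)}|w|^2\le\lim_n\frac{C}{|m^n|}=0 .
\]
This contradicts the choice of $z_l$.
\end{proof}

\begin{remark}\label{rem:A}
For each nonzero pair of masses in the region $A$ of \cite{NTV19}, the energy has a nonnegative
constrained local minimizer. After discarding a vanishing component, if there is one, this
minimizer is a semistable positive solution with $k=2$ or $k=1$. The proof above thus shows that
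$A$ is bounded for the cubic system with $N=3$, for all $\beta_{11},\beta_{22}>0$ and
$\beta_{12}\in\R$, in every bounded domain satisfying \eqref{Reg}.
\end{remark}

\end{document}
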